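\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ext}{\operatorname*{ext}}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nonlocal inverse mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huisken and Ilmanen constructed a unique weak solution of the inverse mean curvature flow, which passes through singularities by jumping. We develop such a theory for nonlocal perimeters. For translation invariant submodular perimeters and general speed laws we prove a comparison principle and, under a growth condition, global existence. For the fractional perimeter we show that the variational problem of Huisken and Ilmanen has exactly one solution, that the flow becomes round, and that it converges to the classical weak flow as $s\to1$.
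\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expanding curvature flows are a basic tool of geometric analysis. The best known one is the inverse mean curvature flow, in which a closed hypersurface moves outwards with speed $1/H$. Gerhardt \cite{Ger} and Urbas \cite{Urb} proved that a star-shaped hypersurface with $H>0$ evolves smoothly for all times and becomes round. In general singularities occur, and the weak theory by which Huisken and Ilmanen \cite{HI} overcame them led to the Riemannian Penrose inequality.

Much of the theory of minimal surfaces and of mean curvature flow has by now been carried over to nonlocal perimeters. For the inverse flow of such perimeters, however, we know of no existence or uniqueness result. In this paper we prove both, for the fractional perimeter and for a large class of other energies.

\subsection{The weak inverse mean curvature flow}
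An expanding flow starting from a compact set $K\subset\R^N$ is described by its arrival time $u$. The normal velocity of $\{u\le t\}$ is $1/|\nabla u|$, so the law $V=1/H$ says that the level sets of $u$ have mean curvature $|\nabla u|$. In \cite{HI} this is expressed by requiring that each sublevel set minimise
\begin{equation}\label{HI}
A\longmapsto \Per(A)-\int_A|\nabla u|\,dx
\end{equation}
among the bounded sets $A\supset K$. The function $u$ may have plateaus, across which the evolving set jumps to its outward minimising hull. Moser \cite{Mos} obtained these solutions as limits of $p$-harmonic functions, after a logarithmic change of variable. The theory has been extended to smooth anisotropies \cite{DGX,GWZ}, to crystalline ones \cite{CMS}, and to continuous Riemannian metrics \cite{FGP}. In all these works the perimeter is local, and the same norm appears in the two terms of \eqref{HI}.

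\subsection{Nonlocal perimeters}
Our main example is the $s$-fractional perimeter \cite{CRS}. For $s\in(0,1)$, this energy and its first variation are
\begin{equation}\label{Ps}
P_s(E):=c_s\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},\qquad
H_s(x,E):=c_s\,\mathrm{p.v.}\!\int_{\R^N}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{N+s}}\,dy,
\end{equation}
where $c_s:=(1-s)/\omega_{N-1}$ and $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. The \emph{inverse fractional mean curvature flow} is the motion
\begin{equation}\label{IFMCF}
V=1/H_s .
\end{equation}
More generally, we consider a translation invariant, lower semicontinuous, submodular set function $P$, as in \cite{CMP15}. Denoting its formal first variation by $\kappa$, we study the laws
\begin{equation}\label{law}
\kappa=F(\nu/V),\qquad\text{that is,}\qquad \kappa\big(x,\{u\le u(x)\}\big)=F(\nabla u(x)),
\end{equation}
where $\nu$ is the outer normal and $F$ increases along rays. This includes $V=m(\nu)\kappa^{-\alpha}$ for $\alpha>0$ and any continuous mobility $m>0$.

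Gradient flows of nonlocal perimeters are well understood, through viscosity solutions \cite{Imb,CMP15,DG} and through distributional inequalities for the distance function \cite{CMR,ACM}. Nonlocal outward minimising sets are studied in \cite{CN}. These results do not cover \eqref{law}, where the speed becomes infinite as the curvature tends to zero. Nor do the proofs in \cite{HI} carry over. Their compactness and uniqueness arguments use that $|\nabla u|$ is at once the right-hand side of the equation and the density of the energy. The fractional energy has order $s<1$, and its convergence says nothing about $\int|\nabla u|$.

In general the analogue of \eqref{HI} does not even determine the flow. For $P(E)=|E|$, it is satisfied by every proper Lipschitz function $u\ge0$ which vanishes on $K$ and has $|\nabla u|=1$ a.e.\ outside $K$.

\subsection{The inverse flow of a generalised perimeter}
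We split the minimality condition into two one-sided curvature bounds. We impose one on the sup-convolutions of $u$ and the other on its inf-convolutions, and we ask that jumps are never delayed; see Definition~\ref{def:flow}. The curvature itself need not be defined, even on smooth sets.

In Section~\ref{sec:gen} we prove the following.
\begin{itemize}
\item A comparison principle holds for every $P$ and $F$ (Theorem~\ref{thm:comp}).
\item Under a growth condition which prevents escape to infinity in finite time, every initial set with curvature bounded above has a unique global flow (Theorem~\ref{thm:wp}). Its arrival time is Lipschitz and satisfies the analogue of \eqref{HI}, and the flow jumps to its strictly outward minimising hull.
\item If $P$ is homogeneous of degree $N-\sigma$ and $V=m(\nu)\kappa^{-\alpha}$ with $\alpha\sigma<1$, the flow can start from any nonempty compact set. After rescaling it converges to a self-similar shape which does not depend on that set (Theorem~\ref{thm:hom}).
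\end{itemize}
The existence theorem applies to anisotropic fractional perimeters, to the Minkowski-type perimeter, and to crystalline perimeters with an arbitrary mobility.

Several of our tools come from earlier work. Imposing a curvature inequality on all the enlargements of an evolving set, and comparing two flows through the monotonicity of the energy, is the method of \cite{CMP17} for crystalline flows and of \cite{CMR} for nonlocal ones. Regularisation by semiconvex functions goes back to Jensen \cite{Jen}. The study of a maximum as a function of a translation parameter is due to Barles and Busca \cite{BB}. They conclude by a strong maximum principle, which is not available here; we use an analysis of the jumps instead. Existence is obtained from a monotone scheme in the spirit of \cite{BS}, built on the Godunov Hamiltonian of \cite{BO}.

\subsection{The $s$-fractional perimeter}
In Section~\ref{sec:frac} we show that for \eqref{IFMCF} the additional requirements are automatic: the problem \eqref{HI}, with $P_s$ in place of $\Per$, has exactly one proper locally Lipschitz solution (Theorem~\ref{thm:uniq}). This uses the regularity theory of \cite{CRS,CG}. We also prove that the arrival time from any compact set differs by a bounded function from an explicit multiple of $|x|^{1-s}$ (Theorem~\ref{thm:round}). Finally, for smooth initial sets it converges to the solution of Huisken and Ilmanen as $s\to1$ (Theorem~\ref{thm:limit}).

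\subsection{Final remarks}
We leave two questions open. We do not know whether the solutions of \eqref{IFMCF} eventually become smooth. Moreover, in the scale invariant case $\alpha\sigma=1$ we obtain existence and uniqueness, but not the asymptotic shape.

\section{Preliminaries}\label{sec:prel}

Let $N\ge2$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $(K)_r:=K+B_r$. The Hausdorff distance is $d_H$. The family of bounded measurable sets is denoted by $\B$. Inclusions between its elements are meant up to null sets, unless the topology is involved. We write $E_j\to E$ if the $E_j$ lie in a fixed ball and $|E_j\triangle E|\to0$. The \emph{support} of $E$ is the set of points $x$ with $|E\cap B_r(x)|>0$ for all $r>0$. Finally,
\[
\CC:=\{u\in C(\R^N):\ u\ge0,\ u(x)\to+\infty\text{ as }|x|\to\infty\}.
\]

By a \emph{generalised perimeter} we mean a function $P:\B\to[0,+\infty]$ such that
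\begin{itemize}
\item[(P1)] $P(\emptyset)=0$, $P$ is finite on balls, and $P(E)=P(E')$ if $|E\triangle E'|=0$;
\item[(P2)] $P(E+y)=P(E)$ for all $y\in\R^N$;
\item[(P3)] $P(E)\le\liminf_jP(E_j)$ if $E_j\to E$;
\item[(P4)] $P(E\cup E')+P(E\cap E')\le P(E)+P(E')$.
\end{itemize}

\begin{definition}
Let $E,D\in\B$ and let $g\ge0$ be locally integrable. We write $\kappa_E\ge g$ if
\begin{equation}\label{ge}
P(A\cap E)+\int_{A\setminus E}g\,dx\le P(A)\qquad\text{for all }A\in\B .
\end{equation}
We write $\kappa_E\le g$ \emph{outside} $D$ if
\begin{equation}\label{le}
P(A\cup E)\le P(A)+\int_{E\setminus A}g\,dx\qquad\text{for all }A\in\B\text{ with }A\supset D,
\end{equation}
and we omit $D$ when it is empty. We call $E$ \emph{strictly outward minimising} if $\kappa_E\ge0$ and $P(A)>P(E)$ whenever $A\supset E$ and $|A\setminus E|>0$. A nonempty compact set $K$ is \emph{regular} if it equals its support and $\kappa_K\le\Lambda$ for some constant $\Lambda$.
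\end{definition}

Taking for $A$ a large ball, we see that \eqref{ge} implies $P(E)<\infty$. Conversely, let $P(E)<\infty$. By (P4) it is then enough to check \eqref{ge} for $A\supset E$. If moreover $D\subset E$, it is enough to check \eqref{le} for $D\subset A\subset E$.

We write $P_j\to P$ if $P_j(A)\to P(A)$ for all $A\in\B$, and $P(A)\le\liminf_jP_j(A_j)$ whenever $A_j\to A$. A constant sequence has this property.

\begin{lemma}\label{lem:lattice}
{\rm(i)} The bound $\kappa_E\ge g$ and strict outward minimality are each preserved by countable intersections. The bound $\kappa_E\le g$ outside $D$ is preserved by bounded countable unions.

{\rm(ii)} Both curvature bounds pass to the limit when $E_j\to E$, $P_j\to P$ and $g_j\to g$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Assertion (ii) is immediate. For (i), apply \eqref{ge} for $E_1$ to $A$ and for $E_2$ to $A\cap E_1$. This gives \eqref{ge} for $E_1\cap E_2$, and we conclude by induction and (ii). Unions are treated in the same way.

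Let now the $E_i$ be strictly outward minimising, and let $A\supset E:=\bigcap_iE_i$ with $P(A)<\infty$ and $|A\setminus E|>0$. Choose $i$ with $|A\setminus E_i|>0$. Then
\[
P(E)\le P(A\cap E_i)\le P(A)+P(E_i)-P(A\cup E_i)<P(A).\qedhere
\]
\end{proof}

If $w\in\CC$, then $|\{w=t\}|=0$ for all but countably many $t$, and $\{w\le t_j\}$ decreases to $\{w\le t\}$ when $t_j\searrow t$. Hence it suffices to prove the above properties of $\{w\le t\}$ at the levels with $|\{w=t\}|=0$, provided $g$ depends continuously on $t$. We shall use this without further mention.

We now describe three examples. In each of them there are a norm $|\cdot|_*$ and constants $\sigma,c,R_0>0$ such that the balls $W_R:=\{|x|_*\le R\}$ satisfy
\begin{equation}\label{barrier}
\kappa_{W_R}\ge c\,(1+|x|)^{-\sigma}\qquad\text{for all }R\ge R_0 .
\end{equation}

\smallskip\noindent
(a) \emph{Fractional perimeters.} Let $P^k(E):=\int_E\int_{E^c}k(x-y)\,dx\,dy$, with $k\ge0$ even. If $k$ is integrable and $w\in\CC$, then by antisymmetry on $A\times A$
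\begin{equation}\label{calib}
\int_A\int_{\R^N}\operatorname{sign}(w(y)-w(x))\,k(x-y)\,dy\,dx\le P^k(A),
\end{equation}
with equality for the sublevel sets of $w$. This is the calibration of \cite{Cab,Pag}. For $w(x)=|x|$, since $k$ is even, the inner integral equals
\[
H^k(x):=2\int_{\{y\,:\,(y-x)\cdot x<0,\ |y|>|x|\}}k(x-y)\,dy .
\]
Let now $k$ be comparable to $|z|^{-N-s}$. By truncation and monotone convergence, $\int_AH^k\le P^k(A)$, with equality for centred balls. Since $H^k$ is comparable to $|x|^{-s}$, \eqref{barrier} holds with $\sigma=s$. For $P_s$ we have
\begin{equation}\label{hs}
H^k(x)=H_s(x,B_{|x|})=h_s|x|^{-s},\qquad h_s=\frac{(N-s)P_s(B_1)}{N|B_1|}.
\end{equation}

\smallskip\noindent
(b) \emph{The Minkowski-type perimeter.} Let $P(E):=\frac1{2r}\int_{\R^N}\osc_{B_r(z)}\chi_E\,dz$, where $r>0$ and $\osc$ is the essential oscillation. We use the radial calibration of \cite{CMR}. For a.e.\ $z$ with $|z|>r$,
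\[
\osc_{B_r(z)}\chi_A\ge\chi_A(z-rz/|z|)-\chi_A(z+rz/|z|),
\]
with equality if $A=B_R$ and $R>2r$. Integrating in polar coordinates, we find for $A\supset B_R$
\[
P(A)-P(B_R)\ge\frac1{2r}\int_{A\setminus B_R}\Big[\Big(1+\frac r{|x|}\Big)^{N-1}-\Big(1-\frac r{|x|}\Big)^{N-1}\Big]dx .
\]
Thus \eqref{barrier} holds with $\sigma=1$.

\smallskip\noindent
(c) \emph{Anisotropic perimeters.} Let $P(E):=\int_{\partial^*E}\phi(\nu)\,d\mathcal H^{N-1}$, where $\phi$ is any norm, and let $|\cdot|_*$ be the dual norm. The field $x/|x|_*$ gives $\int_A(N-1)/|x|_*\,dx\le P(A)$, with equality for $A=W_R$. Again \eqref{barrier} holds with $\sigma=1$.

\smallskip
For $P_s$ and in cases (b) and (c), the sets $W_R$ minimise $P$ at fixed volume (see \cite{FFMMM}, \cite{CDNV} and the Wulff inequality), and $P(W_R)/|W_R|$ is nonincreasing in $R$. Hence $P(A)\ge\Lambda|A|$ for $A\subset W_R$, where $\Lambda:=P(W_R)/|W_R|$. This means that $\kappa_{W_R}\le\Lambda$. If $D$ is nonempty and compact, $D+W_R$ is up to a null set a countable union of translates of $W_R$, so it is regular with the same $\Lambda$. In particular, the closure of a bounded open set of class $C^2$ is regular for $P_s$.

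We close the section with the convolutions. A \emph{penalty of radius} $\varepsilon$ is a smooth function $\theta:B_\varepsilon\to[0,\infty)$ such that $\theta(0)=0$ and $\theta(y)\to\infty$ as $|y|\to\varepsilon$. An example is
\[
\theta_\varepsilon(y):=-\varepsilon\log(1-|y|^2/\varepsilon^2).
\]
For $u\in\CC$ we set
\[
u^\theta(x):=\max_{y\in B_\varepsilon}\big(u(x+y)-\theta(y)\big),\qquad
u_\theta(x):=\min_{y\in B_\varepsilon}\big(u(x+y)+\theta(y)\big).
\]
These functions belong to $\CC$ and satisfy $u_\theta\le u\le u^\theta$. They are $L$-Lipschitz if $u$ is, and they converge to $u$ locally uniformly as $\varepsilon\to0$.

\begin{lemma}\label{lem:conv}
The function $u^\theta$ is locally semiconvex and $u_\theta$ is locally semiconcave. Moreover, the following statements and their analogues for $u_\theta$ hold.
\begin{itemize}
\item[(i)] Let $u_j\to u$ locally uniformly and $r_j\searrow0$. If $u^\theta$ is differentiable at $x$, then
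\[
\|\nabla u_j^\theta-\nabla u^\theta(x)\|_{L^\infty(B_{r_j}(x))}\to0 .
\]
The gradients $\nabla u_j^\theta$ are locally equibounded and converge to $\nabla u^\theta$ a.e.
\item[(ii)] If $u$ is Lipschitz, then $\nabla u^{\theta_\varepsilon}\to\nabla u$ a.e.\ along any sequence $\varepsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x$ in a bounded set, the maximisers $y$ stay in a compact subset of $B_\varepsilon$ which depends only on a local bound for $u$. The functions $x'\mapsto u(x+y)-\theta(x+y-x')$ touch $u^\theta$ from below at $x$, and are bounded in $C^2$ on a ball of fixed radius about $x$. This gives local Lipschitz and semiconvexity bounds, which are uniform along the sequence in (i). Then (i) follows from the convergence of subdifferentials of convex functions.

For (ii), let $u$ and all the $u^{\theta_\varepsilon}$ be differentiable at $x$, and write a maximiser as $\varepsilon q_\varepsilon$. Then $\nabla u^{\theta_\varepsilon}(x)=\nabla\theta_1(q_\varepsilon)$. The point $q_\varepsilon$ maximises the strictly concave function $\nabla u(x)\cdot q-\theta_1(q)$ up to an error $o(1)$. So it converges to the point $q$ at which $\nabla\theta_1(q)=\nabla u(x)$.
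\end{proof}

\section{The inverse flow of a generalised perimeter}\label{sec:gen}

In this section $P$ is a generalised perimeter. The function $F:\R^N\to[0,\infty)$ is continuous, $F(0)=0$, $F(p)\to\infty$ as $|p|\to\infty$, and
\begin{equation}\label{F}
F(\lambda p)>F(p)\qquad\text{for all }p\ne0\text{ and }\lambda>1 .
\end{equation}
For existence, but not for uniqueness, we shall also assume:
\begin{itemize}
\item[(H)] the bound \eqref{barrier} holds, and $F(p)\le C|p|^\sigma$ for $|p|\le1$, with the same $\sigma$.
\end{itemize}
For $V=m(\nu)\kappa^{-\alpha}$ the last condition means $\alpha\sigma\le1$. This is the natural range: under $V=H_s^{-\alpha}$ with $\alpha s>1$, the radius of a ball becomes infinite in finite time.

\subsection{The obstacle problem}
The next lemma is a standard consequence of submodularity; compare \cite[Section~6]{CMP15}. We prove it because we do not assume that $P$ gives any compactness.

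\begin{lemma}\label{lem:obst}
Let $D\subset D'$ belong to $\B$, with $P(D)<\infty$, and let $g\in L^1_{\rm loc}(\R^N)$. The problem
\begin{equation}\label{obst}
\min\Big\{P(E)-\int_Eg\,dx:\ D\subset E\subset D'\Big\}
\end{equation}
has a largest solution, which is nondecreasing with respect to $D$, $D'$ and $g$.
\end{lemma}

\begin{proof}
Let $e(E)\ge0$ be the energy of an admissible set minus the infimum. By (P4) we have $e(E\cup E')\le e(E)+e(E')$, and so by (P3) $e$ is countably subadditive. If $e(E_j)\le2^{-j}$, then $\bigcap_n\bigcup_{j\ge n}E_j$ is a solution, again by (P3). Countable unions of solutions are solutions. Hence there is a solution of maximal measure, and it contains all the others.

Let $E$ be a solution, and let $\tilde E$ be the largest solution for data $\tilde D\supset D$, $\tilde D'\supset D'$, $\tilde g\ge g$. Since $E\cap\tilde E$ is admissible for the first problem,
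\[
P(E\cup\tilde E)-P(\tilde E)\le P(E)-P(E\cap\tilde E)\le\int_{E\setminus\tilde E}g\,dx\le\int_{E\setminus\tilde E}\tilde g\,dx .
\]
Thus $E\cup\tilde E$ solves the second problem, and $E\subset\tilde E$.
\end{proof}

\begin{lemma}\label{lem:reg}
If $K$ is regular, so is $K+\overline{B_r}$ for every $r>0$, with the same constant. Regular sets are $d_H$-dense among the nonempty compact sets.
\end{lemma}

\begin{proof}
Let $|E|>0$ and $\kappa_E\le\Lambda$, let $S$ be the support of $E$, and let $D$ be nonempty and compact. We claim that $S+D+\overline{B_r}$ is regular with constant $\Lambda$.

Let $Z$ be the union of the sets $E+y$ for $y\in(D)_r\cap\Q^N$. Then $\kappa_Z\le\Lambda$ by Lemma~\ref{lem:lattice}. By continuity of translations, $|(E+y)\setminus Z|=0$ for all $y\in(D)_r$. Integrating in $y$, we see that $\chi_E*\chi_{(D)_r}=0$ a.e.\ outside $Z$. This convolution is positive on $(S+D)_r$. Therefore $Z$ agrees a.e.\ with $(S+D)_r$, whose boundary is a null set. The claim follows.

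The first assertion is the case $E=K$, $D=\{0\}$. For the second, let $E$ minimise $P(E)-\Lambda|E|$ among the subsets of $B_r$, where $\Lambda>P(B_r)/|B_r|$. Then $|E|>0$ and $\kappa_E\le\Lambda$. The claim gives a regular set within distance $2r$ of $D$.
\end{proof}

\subsection{Weak formulation of the flow}

\begin{definition}\label{def:flow}
Let $K$ be nonempty and compact, and let $u\in\CC$. We call $u$ a \emph{subsolution} of \eqref{law} if for all $t\ge0$:
\begin{itemize}
\item[(a)] $\kappa_{\{u^\theta\le t\}}\ge F(\nabla u^\theta)$ for every penalty $\theta$;
\item[(b)] $\{u\le t\}$ is strictly outward minimising.
\end{itemize}
We call $u$ a \emph{supersolution outside} $K$ if for all $t\ge0$:
\begin{itemize}
\item[(c)] $\kappa_{\{u_\theta\le t\}}\le F(\nabla u_\theta)$ outside $(K)_\delta$, for every $\delta>0$ and every penalty $\theta$ of radius less than $\delta$.
\end{itemize}
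We call $u$ a \emph{weak flow from} $K$ if it satisfies (a), (b), (c) and vanishes on $K$.
\end{definition}

The direct analogue of \eqref{HI} is the following.

\begin{definition}\label{def:var}
A locally Lipschitz function $u\in\CC$ which vanishes on $K$ is a \emph{variational solution from} $K$ if, for every $t\ge0$, the set $\{u\le t\}$ minimises $P(A)-\int_AF(\nabla u)\,dx$ among all $A\in\B$ containing $K$.
\end{definition}

\begin{proposition}\label{prop:var}
Let $K$ be regular, and let $u\in\CC$ be a Lipschitz function which vanishes on $K$ and satisfies {\rm(a)} and {\rm(c)}. Then $u$ is a variational solution, and the sets $E_t:=\{u\le t\}$ satisfy
\begin{equation}\label{growth}
P(E_t)=P(E_0)+\int_{E_t}F(\nabla u)\,dx .
\end{equation}
If {\rm(b)} holds too, then $E_t$ is the smallest strictly outward minimising set containing $K\cup\{u<t\}$.
\end{proposition}

\begin{proof}
Set $g:=F(\nabla u)$. Take $\theta=\theta_\varepsilon$ and let $\varepsilon\to0$. By Lemmas~\ref{lem:lattice} and \ref{lem:conv} we get $\kappa_{E_t}\ge g$, and $\kappa_{E_t}\le g$ outside $(K)_\delta$ for all $\delta>0$. If $A\supset K$, then by Lemma~\ref{lem:reg}
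\[
P(A\cup(K)_\delta\cup E_t)\le P(A\cup(K)_\delta)+\int_{E_t\setminus A}g\le P(A)+\Lambda|(K)_\delta\setminus K|+\int_{E_t\setminus A}g .
\]
Letting $\delta\to0$, we obtain
\begin{equation}\label{twosided}
P(E_t)+\int_{A\setminus E_t}g\le P(A\cup E_t)\le P(A)+\int_{E_t\setminus A}g .
\end{equation}
This is the minimality of $E_t$. Recall that $g=0$ a.e.\ on each level set of $u$. Since $E_0$ and $E_t$ have the same energy, \eqref{growth} follows. If $A\supset K\cup\{u<t\}$, then \eqref{twosided} gives $P(A\cup E_t)\le P(A)$. So $E_t\subset A$ when $A$ is strictly outward minimising.
\end{proof}

For $F(p)=|p|$, the coarea formula turns \eqref{growth} into $\frac{d}{dt}P(E_t)=\Per(E_t)$ for a.e.\ $t$. This replaces the exponential growth of area in the local theory.

\begin{lemma}[Stability]\label{lem:stab}
Let $u_j$ be weak flows from $K_j$ for perimeters $P_j\to P$, with $d_H(K_j,K)\to0$. Assume that $u_j\to u$ locally uniformly, and that the $u_j$ are bounded below by a fixed element of $\CC$. Then $u$ vanishes on $K$ and satisfies {\rm(a)} and {\rm(c)}. If $P_j=P$ for all $j$, then $u$ is a weak flow from $K$.
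\end{lemma}

\begin{proof}
Clearly $u=0$ on $K$. If $|\{u^\theta=t\}|=0$, then $\{u_j^\theta\le t\}\to\{u^\theta\le t\}$, and likewise for $u_\theta$. If $\delta'<\delta$, then $(K_j)_{\delta'}\subset(K)_\delta$ for large $j$. So (a) and (c) follow from Lemmas~\ref{lem:lattice} and \ref{lem:conv}. For (b), apply Lemma~\ref{lem:lattice} to the identity
\begin{equation}\label{inter}
\{u\le t\}=\bigcap_j\{u_j\le t_j\},\qquad t_j:=t+\max_{\{u\le t\}}|u_j-u| .
\end{equation}
\end{proof}

\subsection{The approximation scheme}\label{sec:scheme}
Assume (H), and let $K$ be regular with constant $\Lambda$. We discretise the gradient in \eqref{law} and leave the perimeter unchanged. For a continuous function $f$ on $\R$, let
\[
\ext_{p\in I(a,b)}f(p):=\min_{[a,b]}f\quad\text{if }a\le b,\qquad
\ext_{p\in I(a,b)}f(p):=\max_{[b,a]}f\quad\text{if }a>b .
\]
This is nondecreasing in $a$ and in $f$, and nonincreasing in $b$. For $h\in(0,1]$ and $w$ continuous, define
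\[
G_h(x,t;w):=\ext_{p_1\in I(a_1,b_1)}\cdots\ext_{p_N\in I(a_N,b_N)}F(p),\qquad
a_i:=\frac{t-w(x-he_i)}h,\quad b_i:=\frac{w(x+he_i)-t}h .
\]
The following properties are read off from the definition.
\begin{itemize}
\item[(G1)] $G_h$ is nonnegative, continuous in $(x,t)$, nondecreasing in $t$ and nonincreasing in $w$. Also, $G_h(x+y,t+\tau;w)=G_h(x,t;w(\cdot+y)-\tau)$.
\item[(G2)] $G_h(x,t;w)=F(p)$ for some $p$ such that each $p_i$ lies between $a_i$ and $b_i$.
\item[(G3)] Fix $\ell>0$ such that $F(p)\ge\Lambda$ for $|p|\ge\ell$. If $a_i\ge\ell$ or $b_i\le-\ell$ for some $i$, then $G_h(x,t;w)\ge\Lambda$.
\end{itemize}
For (G3), note that the $i$-th operation is either a minimum over an interval on which $|p_i|\ge\ell$, or a maximum over an interval which contains such a point.

Set $L:=2\sqrt N\ell$. We use the two barriers
\begin{equation}\label{wpm}
w^+(x):=L\dist(x,K),\qquad w^-(x):=\mu\log^+(|x|_*/R),
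\end{equation}
where $R\ge\max\{R_0,1\}$ is such that $K\subset W_R$. We have $|\nabla w^-|\le C\mu/(1+|x|)$. By (G2) and (H), we can fix $\mu>0$, independent of $h$, so small that $w^-$ is $L$-Lipschitz and
\begin{equation}\label{low}
G_h(x,w^-(x);w^-)\le c\,(1+|x|)^{-\sigma}\qquad\text{for all }x .
\end{equation}
In particular $w^-\le w^+$. On the other hand,
\begin{equation}\label{up}
G_h(x,w^+(x);w^+)\ge\Lambda\qquad\text{if }\dist(x,K)\ge\sqrt Nh .
\end{equation}
Indeed, let $x-\xi$ be a point of $K$ nearest to $x$, and choose $i$ with $|\xi_i|\ge|\xi|/\sqrt N$. For one choice of the sign, $|\xi\pm he_i|^2\le|\xi|^2-h|\xi|/\sqrt N$. Hence $w^+(x\pm he_i)\le w^+(x)-\ell h$, and (G3) applies.

\begin{proposition}\label{prop:scheme}
For each $h\in(0,1]$ there is an $L$-Lipschitz function $u_h$, with $w^-\le u_h\le w^+$, such that for all $t\ge0$ the set $\{u_h\le t\}$ is strictly outward minimising and
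\begin{equation}\label{disc}
\kappa_{\{u_h\le t\}}\ge G_h(\cdot,t;u_h),\qquad
\kappa_{\{u_h\le t\}}\le G_h(\cdot,t;u_h)\ \text{ outside }(K)_{\sqrt Nh}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} (A fixed point) The $L$-Lipschitz functions $w$ with $w^-\le w\le w^+$ form a complete lattice $\mathscr L$. For $w\in\mathscr L$ and $t\ge0$, let $E_t[w]$ be the largest solution of \eqref{obst} with
\[
D=\{w^+\le t\},\qquad D'=\{w^-\le t\},\qquad g=G_h(\cdot,t;w).
\]
Here $\kappa_D\le\Lambda$ by Lemma~\ref{lem:reg}, so $P(D)<\infty$.

Let $t'\ge t+L|y|$. Then $\{w^\pm\le t\}+y\subset\{w^\pm\le t'\}$, and by (G1)
\[
G_h(x-y,t;w)=G_h\big(x,t+L|y|;w(\cdot-y)+L|y|\big)\le G_h(x,t';w).
\]
Therefore $E_t[w]+y\subset E_{t'}[w]$, by (P2) and Lemma~\ref{lem:obst}. Define
\[
Tw(x):=\inf\{t\in\Q:\ t\ge0,\ x\in E_t[w]\}.
\]
Then $w^-\le Tw\le w^+$ a.e., and for every $y$ we have $Tw(\cdot+y)\le Tw+L|y|$ a.e. So $Tw$ has a representative in $\mathscr L$. Moreover, $\{Tw<t\}\subset E_t[w]\subset\{Tw\le t\}$.

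If $w$ increases, then the sets $E_t[w]$ decrease, and so $Tw$ increases. By the Knaster--Tarski theorem, $T$ has a fixed point $u_h\in\mathscr L$.

\smallskip\noindent
\textbf{Step 2.} (Removing the obstacles) We may assume that $|\{u_h=t\}|=0$, so that $E:=\{u_h\le t\}=E_t[u_h]$. Let $D,D',g$ be as above, with $w=u_h$.

Outside $D'$ we have $t<w^-(x)$. Hence $g\le c(1+|x|)^{-\sigma}$ there, by (G1) and \eqref{low}. If $A\supset E$, then \eqref{barrier} and the minimality of $E$ give
\[
P(A)\ge P(A\cap D')+\int_{A\setminus D'}c\,(1+|x|)^{-\sigma}dx\ge P(E)+\int_{A\setminus E}g\,dx .
\]
This is the first bound in \eqref{disc}. If in addition $P(A)\le P(E)$, then $|A\setminus D'|=0$, because $P(A\cap D')\ge P(E)$. As $g\ge0$, the set $A$ then solves \eqref{obst}, and so $A=E$. Thus $E$ is strictly outward minimising.

On $D\setminus(K)_{\sqrt Nh}$ we have $g\ge\Lambda$, by (G1) and \eqref{up}. By minimality, $\kappa_E\le g$ outside $D$. Hence, for $A\supset(K)_{\sqrt Nh}$,
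\[
P(A\cup E)\le P(A\cup D)+\int_{E\setminus(A\cup D)}g\le P(A)+\Lambda|D\setminus A|+\int_{E\setminus(A\cup D)}g\le P(A)+\int_{E\setminus A}g .\qedhere
\]
\end{proof}

\subsection{Convergence of the scheme}
The difference quotients of $u_h$ are only known to be bounded, which is not enough to pass to the limit in \eqref{disc}. We therefore transfer \eqref{disc} to the convolutions of $u_h$ before letting $h\to0$.

\begin{theorem}\label{thm:exist}
Assume {\rm(H)} and let $K$ be regular. Every locally uniform limit $u$ of the functions $u_h$, along a sequence $h\to0$, is a weak flow from $K$.
\end{theorem}

\begin{proof}
Since $w^-\le u\le w^+$, we have $u\in\CC$ and $u=0$ on $K$. Property (b) follows from \eqref{inter}. Let $\theta$ be a penalty of radius $\varepsilon$, and set $Y:=B_\varepsilon\cap\Q^N$.

\smallskip\noindent
\textbf{Step 1.} (Property (a)) Let $w:=u_h^\theta$. Then
\[
\{w\le t\}=\bigcap_{y\in Y}\big(\{u_h\le t+\theta(y)\}-y\big).
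\]
By \eqref{disc} and (G1), each set on the right has curvature at least
\[
G_h(\cdot+y,t+\theta(y);u_h)=G_h\big(\cdot,t;u_h(\cdot+y)-\theta(y)\big)\ge G_h(\cdot,t;w).
\]
Hence $\kappa_{\{w\le t\}}\ge G_h(\cdot,t;w)$ for all $t\ge0$.

Fix $A\in\B$ and $\eta>0$, and set $t_k:=t+k\eta$ and $A_k:=A\cap\{w\le t_k\}$. Testing the bound at the level $t_k$ with $A_{k+1}$, we get
\[
P(A_k)+\int_{A_{k+1}\setminus A_k}G_h(x,w(x)-\eta;w)\,dx\le P(A_{k+1}).
\]
We have $A_k=A$ for large $k$. Chaining these inequalities and letting $\eta\to0$, we obtain
\[
\kappa_{\{u_h^\theta\le t\}}\ge g_h,\qquad g_h(x):=G_h(x,u_h^\theta(x);u_h^\theta).
\]
Let $u^\theta$ be differentiable at $x$. By Lemma~\ref{lem:conv}(i), the quotients $a_i$ and $b_i$ which define $g_h(x)$ both tend to $\partial_iu^\theta(x)$. By (G2), $g_h\to F(\nabla u^\theta)$ a.e.\ and boundedly. Now (a) follows from Lemma~\ref{lem:lattice}.

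\smallskip\noindent
\textbf{Step 2.} (Property (c)) Let $w:=(u_h)_\theta$ and $\delta>\varepsilon$, and let $h$ be so small that $\varepsilon+\sqrt Nh<\delta$. The set
\[
\bigcup_{y\in Y,\ \theta(y)\le t}\big(\{u_h\le t-\theta(y)\}-y\big)
\]
lies between $\{w<t\}$ and $\{w\le t\}$. As in Step~1, we deduce that $\kappa_{\{w\le t\}}\le G_h(\cdot,t;w)$ outside $(K)_\delta$ for all $t\ge0$.

For $A\supset(K)_\delta$, set $t_k:=t-k\eta$ and $A_k:=A\cup\{w\le t_k\}$. Then
\[
P(A_k)\le P(A_{k+1})+\int_{A_k\setminus A_{k+1}}G_h(x,w(x)+\eta;w)\,dx,
\]
and $A_k=A$ as soon as $t_k<0$. We chain these inequalities, let $\eta\to0$, and then let $h\to0$ as before.
\end{proof}

\subsection{Comparison principle and well-posedness}

\begin{theorem}\label{thm:comp}
Let $K$ be nonempty and compact. Let $u$ be a subsolution which vanishes on $K$, and let $v$ be a supersolution outside $K$. Then $u\le v$.
\end{theorem}

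\begin{proof}
Fix $\eta>0$, and choose $\delta>0$ such that $u\le\eta$ on $(K)_{3\delta}$. Let $\theta$ be a penalty of radius less than $\delta$, and set $\ou:=u^\theta$ and $\uv:=v_\theta$. Then $\ou\le\eta$ on $(K)_{2\delta}$. The sublevel sets of $\ou$ are countable intersections of translates of sublevel sets of $u$, so they are strictly outward minimising. Since $u\le\ou$ and $\uv\le v$, it is enough to prove that $\ou\le\uv+\eta$.

\smallskip\noindent
\textbf{Step 1.} (Eliminating the perimeter) Let $|y|<\delta$, $t\ge\eta$ and $\tau\ge0$. Set $E:=\{\ou(\cdot+y)\le t\}$ and $S:=\{\uv\le\tau\}$. Since $E\supset(K)_\delta$, properties (a) and (c) give
\[
P(E)+\int_{S\setminus E}F(\nabla\ou(x+y))\,dx\le P(E\cup S)\le P(E)+\int_{S\setminus E}F(\nabla\uv)\,dx .
\]
As $P(E)<\infty$, we conclude that
\begin{equation}\label{quad}
\int_{\{\ou(\cdot+y)>t\}\cap\{\uv\le\tau\}}\big[F(\nabla\ou(x+y))-F(\nabla\uv(x))\big]\,dx\le0 .
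\end{equation}

\smallskip\noindent
\textbf{Step 2.} (Translations) Let $b\in C^1([0,\infty))$ satisfy $b(0)=\eta$ and $\inf b'>1$. Assume that $b$ grows so fast that $\max_{\overline{B_\delta}(x)}\ou-b(\uv(x))\to-\infty$ as $|x|\to\infty$. The function
\[
M(y):=\max_{x\in\R^N}\big[\ou(x+y)-b(\uv(x))\big],\qquad y\in B_\delta,
\]
is Lipschitz. We claim that its positive part $M^+$ is constant.

If not, $M$ is differentiable at some $y$ with $M(y)>0$ and $p:=\nabla M(y)\ne0$. Let $X$ be the compact set of maximum points for this $y$, and let $x_0\in X$. Testing the definition of $M(y+z)$ with $x_0$ and with $x_0-z$, we find
\begin{equation}\label{touch}
\begin{aligned}
\ou(x_0+y+z)&\le\ou(x_0+y)+p\cdot z+o(|z|),\\
b(\uv(x_0+z))&\ge b(\uv(x_0))+p\cdot z+o(|z|).
\end{aligned}
\end{equation}
Since $\ou$ is semiconvex and $\uv$ is semiconcave, they are differentiable at these points, with
\[
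\nabla\ou(x_0+y)=p,\qquad\nabla\uv(x_0)=p/b'(\uv(x_0)).
\]
By \eqref{F} and Lemma~\ref{lem:conv}(i), the integrand in \eqref{quad} is positive a.e.\ in an open set $O\supset X$.

Fix $x_0\in X$, and take $t=\ou(x_0+y)-\rho$ and $\tau=\uv(x_0)+\rho$. For small $\rho>0$ we have $t>\eta$, because $M(y)>0$. The domain of integration in \eqref{quad} is a neighbourhood of $x_0$. On it, $\ou(\cdot+y)-b(\uv)>t-b(\tau)$, and $t-b(\tau)\to M(y)$ as $\rho\to0$. So this domain lies in $O$ for small $\rho$. This contradicts \eqref{quad} and proves the claim.

\smallskip\noindent
\textbf{Step 3.} (Localisation in time) We show that for every $\tau\ge0$
\begin{equation}\label{improve}
\ou\le\uv+\eta\ \text{ on }\{\uv\le\tau\}
\quad\Longrightarrow\quad
\ou(\cdot+y)\le\uv+\eta\ \text{ on }\{\uv\le\tau\}\ \text{ for all }y\in B_\delta .
\end{equation}
We may assume that $\{\uv\le\tau\}\ne\emptyset$. Let $\beta$ be a nondecreasing $C^1$ function which vanishes exactly on $[0,\tau]$ and has the growth required in Step~2. Apply that step to
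\[
b_j(r):=\eta+(1+1/j)\,r+j\beta(r).
\]
As $j\to\infty$, the corresponding functions $M_j(y)$ converge to $\max_{\{\uv\le\tau\}}(\ou(\cdot+y)-\uv-\eta)$. Hence the positive part of this maximum does not depend on $y$, which gives \eqref{improve}.

\smallskip\noindent
\textbf{Step 4.} (Jumps) Suppose that $Z:=\{\ou>\uv+\eta\}$ is not empty, and set
\[
\tau:=\inf_Z\uv,\qquad S:=\{\uv\le\tau\},\qquad E:=\{\ou\le\tau+\eta\}.
\]
By \eqref{improve} at the levels below $\tau$,
\begin{equation}\label{before}
\{\uv<\tau\}+B_\delta\subset E .
\end{equation}
We claim that
\begin{equation}\label{after}
S+B_{\delta/2}\subset E .
\end{equation}
Let $0<\rho<\delta/2$ and $S_\rho:=\{\uv\le\tau+\rho^2\}$. Suppose that $x\in S_\rho$, $|y|<\delta/2$ and $x+y\notin E$. By \eqref{before}, $\uv\ge\tau$ on $B_{\delta/2}(x)$. If $\uv$ is differentiable at $x$, semiconcavity yields
\[
\tau\le\min_{\overline{B_\rho}(x)}\uv\le\tau+\rho^2-\rho|\nabla\uv(x)|+C\rho^2,
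\]
with $C$ independent of $x$ and $\rho$. So $|\nabla\uv(x)|\le(1+C)\rho$.

Since $(K)_\delta+y\subset E$, property (c) now shows that
\[
\kappa_{S_\rho+y}\le\omega(\rho)\ \text{ outside }E,\qquad\text{where }\omega(\rho):=\max_{|p|\le(1+C)\rho}F(p).
\]
By Lemma~\ref{lem:lattice}, the same bound holds for the union $A_\rho$ of the sets $S_\rho+y$ over $y\in B_{\delta/2}\cap\Q^N$. This union contains $S+B_{\delta/2}$, because $S_\rho$ is a neighbourhood of $S$. As $\rho\searrow0$, the sets $A_\rho$ decrease to a set $A\supset S+B_{\delta/2}$, and $\omega(\rho)\to0$. Hence $P(E\cup A)\le P(E)$. By strict outward minimality, $|A\setminus E|=0$. The open set $(S+B_{\delta/2})\setminus E$ is therefore empty, which is \eqref{after}.

Finally, take $x_j\in Z$ with $\uv(x_j)\to\tau$. For large $j$ we have $x_j\in S+B_{\delta/2}\subset E$. But $\ou(x_j)>\uv(x_j)+\eta\ge\tau+\eta$, a contradiction.
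\end{proof}

\begin{theorem}\label{thm:wp}
{\rm(i) (Uniqueness)} For every nonempty compact set $K$ there is at most one weak flow $u_K$ from $K$. If $u_K$ and $u_{K'}$ exist, then
\begin{equation}\label{contr}
\sup_{\R^N}\,(u_K-u_{K'})=\max_{K'}u_K .
\end{equation}
In particular, $K'\subset K$ implies $u_K\le u_{K'}$.

{\rm(ii) (Existence and approximation)} If {\rm(H)} holds and $K$ is regular, then $u_K$ exists and is the locally uniform limit of $u_h$ as $h\to0$. It is $L$-Lipschitz, lies between the barriers \eqref{wpm}, and has all the properties in Proposition~\ref{prop:var}.
\end{theorem}

\begin{proof}
Let $a:=\max_{K'}u_K$. Since $((u_K-a)^+)^\theta=(u_K^\theta-a)^+$, the function $(u_K-a)^+$ is a subsolution. It vanishes on $K'$, so it is at most $u_{K'}$ by Theorem~\ref{thm:comp}. This proves (i). Assertion (ii) follows from (i), Theorem~\ref{thm:exist} and the Arzel\`a--Ascoli theorem.
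\end{proof}

\subsection{Homogeneous perimeters}
Suppose now that, for some $\sigma,\alpha>0$ and all $\lambda>0$,
\begin{equation}\label{hom}
P(\lambda E)=\lambda^{N-\sigma}P(E),\qquad F(\lambda p)=\lambda^{1/\alpha}F(p),\qquad\gamma:=1-\alpha\sigma>0 .
\end{equation}
The class of penalties is invariant under scaling. Hence a change of variables shows that, if $u$ is a weak flow from $K$, then $\lambda^\gamma u(\cdot/\lambda)$ is a weak flow from $\lambda K$.

\begin{theorem}\label{thm:hom}
Assume {\rm(H)} and \eqref{hom}. Then every nonempty compact set $K$ has a unique weak flow $u_K$. The function $U:=u_{\{0\}}$ is $\gamma$-homogeneous and positive outside the origin, and
\begin{equation}\label{holder}
\|u_K-u_{K'}\|_{L^\infty(\R^N)}\le C_U\,d_H(K,K')^\gamma,\qquad C_U:=\max_{|x|=1}U(x).
\end{equation}
In particular, with $\Sigma:=\{U\le1\}$ and $t_0:=C_U\max_{x\in K}|x|^\gamma$,
\[
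(t-t_0)^{1/\gamma}\,\Sigma\subset\{u_K\le t\}\subset(t+t_0)^{1/\gamma}\,\Sigma\qquad\text{for all }t>t_0 .
\]
\end{theorem}

\begin{proof}
Fix a regular set $K_0$, and let $v_j$ be the weak flow from $2^{-j}K_0$, so that $v_j(x)=2^{-j\gamma}v_0(2^jx)$. By \eqref{contr} the function $v_1-v_0$ is bounded, and by scaling
\[
\|v_{j+1}-v_j\|_\infty=2^{-j\gamma}\|v_1-v_0\|_\infty .
\]
Thus $v_j$ converges uniformly on $\R^N$. By Lemma~\ref{lem:stab}, the limit $U$ is a weak flow from $\{0\}$. By uniqueness it is $\gamma$-homogeneous. As $U\in\CC$, it is positive outside the origin.

Suppose that $u_K$ and $u_{K'}$ exist. For each $z\in K$ we have $u_K\le U(\cdot-z)$ by Theorem~\ref{thm:wp}(i). So $u_K\le C_U\dist(\cdot,K)^\gamma$, and \eqref{contr} gives \eqref{holder}.

Given any $K$, choose regular sets $K_j\to K$ by Lemma~\ref{lem:reg}. By \eqref{holder} the flows $u_{K_j}$ converge uniformly, and the limit is a weak flow from $K$ by Lemma~\ref{lem:stab}. The last assertion is \eqref{holder} with $K'=\{0\}$.
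\end{proof}

\section{The inverse fractional mean curvature flow}\label{sec:frac}

From now on $P=P_s$ and $F$ is positively $1$-homogeneous, so the law is $V=F(\nu)/H_s$. Conditions (H) and \eqref{hom} hold with $\sigma=s$ and $\alpha=1$. All the results of Section~\ref{sec:gen} therefore apply.

\subsection{Almost minimisers}
A set $E\in\B$ is a \emph{$\Lambda$-minimiser} if $P_s(E)\le P_s(A)+\Lambda|E\triangle A|$ for all $A\in\B$. In this subsection $\partial E$ denotes the intersection of the supports of $E$ and $E^c$. We use three known facts.
\begin{itemize}
\item[(R1)] If $x$ lies in the support of a $\Lambda$-minimiser $E$, then $|E\cap B_r(x)|\ge c_0r^N$ for $r\le r_0$. The constants $c_0,r_0>0$ depend only on $N,s,\Lambda$. See \cite[Lemma~3.1]{FFMMM}.
\item[(R2)] Let $E_j$ be $\Lambda_j$-minimisers with $\Lambda_j\to0$ and $0\in\partial E_j$. A subsequence converges in $L^1_{\rm loc}$ to a set $E$ which minimises the $s$-perimeter in every ball, and $0\in\partial E$. If $E$ is a half-space, then for large $j$ the set $\partial E_j$ is a $C^1$ hypersurface near $0$, and the outer normals at $0$ converge to that of $E$. This combines the compactness, density and flatness theorems of \cite{CRS}, in the form for almost minimisers given in \cite{CG}; see also \cite[Section~3]{FFMMM}.
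\item[(R3)] Let $E$ minimise the $s$-perimeter in every ball, with $0\in\partial E$. If $E$ contains, or is contained in, a half-space $\{x\cdot e\le0\}$, then it equals this half-space. This is the Euler--Lagrange inequality \cite[Theorem~5.1]{CRS}, applied to $E$ or to $E^c$.
\end{itemize}
The next lemma will take the place of semiconvexity. It controls the direction of the gradient, though not its length.

\begin{lemma}\label{lem:normal}
Let $w\in\CC$ be locally Lipschitz, and let $\{w\le w(x)\}$ be a $\Lambda$-minimiser for all $x$ near $x_0$. Assume that for some $p\ne0$ one of the inequalities
\[
w(x_0+z)\le w(x_0)+p\cdot z+o(|z|),\qquad w(x_0+z)\ge w(x_0)+p\cdot z+o(|z|)
\]
holds. If $x_j\to x_0$, and $w$ is differentiable at $x_j$ with $\nabla w(x_j)\ne0$, then
\[
\frac{\nabla w(x_j)}{|\nabla w(x_j)|}\to\frac p{|p|}.
\]
\end{lemma}

\begin{proof}
Choose $r_j\to0$ with $|x_j-x_0|/r_j\to0$. The sets $E_j:=(\{w\le w(x_j)\}-x_j)/r_j$ are $\Lambda r_j^s$-minimisers. Each has at $0$ a tangent half-space, with outer normal $\nabla w(x_j)/|\nabla w(x_j)|$. In particular $0\in\partial E_j$.

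We have $w(x_j)-w(x_0)=o(r_j)$. So every limit of the $E_j$ contains $\{p\cdot x\le0\}$ in the first case, and is contained in it in the second. The conclusion follows from (R2) and (R3).
\end{proof}

\subsection{Uniqueness of variational solutions}

\begin{theorem}\label{thm:uniq}
Let $K$ be regular, for instance the closure of a bounded open set of class $C^2$. There is exactly one variational solution from $K$, namely the weak flow $u_K$.
\end{theorem}

\begin{proof}
Existence is contained in Theorem~\ref{thm:wp}. Let $u$ and $v$ be variational solutions. We prove that $u\le v$.

\smallskip\noindent
\textbf{Step 1.} (The sublevel sets) Let $E:=\{u\le t\}$. By minimality, $\kappa_E\ge F(\nabla u)$, and $\kappa_E\le F(\nabla u)$ outside $K$. Choose $\Lambda$ such that $\kappa_K\le\Lambda$ and $F(\nabla u)\le\Lambda$ on $E$. For every $A\in\B$,
\[
P_s(E)\le P_s(A\cup E)\le P_s(A\cup K)+\Lambda|E\setminus(A\cup K)|\le P_s(A)+\Lambda|E\setminus A| .
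\]
So $E$ is a $\Lambda$-minimiser, with $\Lambda$ locally bounded in $t$. Each point of $E$ is interior to $\{u\le t'\}$ for $t'>t$. Applying (R1) to these sets and letting $t'\searrow t$, we see that $E$ equals its support.

Next we show that $E$ is strictly outward minimising. Suppose that $A\supset E$, $|A\setminus E|>0$ and $P_s(A)\le P_s(E)$. Then $\nabla u=0$ a.e.\ on $A\setminus E$. Choose $t'>t$ such that $E':=\{u\le t'\}$ satisfies $|A\setminus E'|>0$. The set $\{t<u<t',\ \nabla u\ne0\}$ has positive measure, so $|E'\setminus A|>0$ as well. Therefore
\[
P_s(A)+P_s(E')-P_s(A\cap E')-P_s(A\cup E')=2c_s\int_{A\setminus E'}\int_{E'\setminus A}\frac{dx\,dy}{|x-y|^{N+s}}>0 .
\]
This is impossible, since $P_s(A\cap E')\ge P_s(E)\ge P_s(A)$ and $P_s(A\cup E')\ge P_s(E')$.

The same conclusions hold for $v$. We now follow the proof of Theorem~\ref{thm:comp}, with $\ou=u$ and $\uv=v$. Inequality \eqref{quad} holds as before. Semiconvexity and semiconcavity were used only twice: to derive a contradiction from \eqref{touch}, and to deduce \eqref{after} from \eqref{before}. We replace these two arguments.

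\smallskip\noindent
\textbf{Step 2.} (Translations) Let $b,y,p,X$ be as in \eqref{touch}. Set $e:=p/|p|$, $\lambda:=\inf b'>1$ and $u_y:=u(\cdot+y)$. Fix $\zeta>0$ with $(1-\zeta)\lambda>1+\zeta$. We apply Lemma~\ref{lem:normal} to $u_y$ and to $b(v)$ at each point of $X$. It gives an open set $O\supset X$ such that, a.e.\ in $O$, both $q=\nabla u_y$ and $q=\nabla v$ satisfy
\begin{equation}\label{cone}
e\cdot q\ge|q|/2,\qquad(1-\zeta)F(e)\,e\cdot q\le F(q)\le(1+\zeta)F(e)\,e\cdot q .
\end{equation}
Choose $a\in(0,M(y))$ so close to $M(y)$ that $\Phi:=(u_y-b(v)-a)^+$ has compact support in $O$. Then $\Phi\not\equiv0$, and
\[
\Phi=\int_0^\infty\chi_{\{u_y>b(\tau)+a\}\cap\{v\le\tau\}}\,b'(\tau)\,d\tau .
\]
Integrating \eqref{quad} in $\tau$, we get $\int\Phi F(\nabla u_y)\le\int\Phi F(\nabla v)$. By \eqref{cone},
\[
(1-\zeta)\int\Phi\,e\cdot\nabla u_y\,dx\le(1+\zeta)\int\Phi\,e\cdot\nabla v\,dx .
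\]
On the other hand $\int\Phi\,e\cdot\nabla\Phi\,dx=0$, that is,
\[
\int\Phi\,e\cdot\nabla u_y\,dx=\int\Phi\,b'(v)\,e\cdot\nabla v\,dx\ge\lambda\int\Phi\,e\cdot\nabla v\,dx .
\]
By the choice of $\zeta$, all these integrals vanish. By \eqref{cone}, $\nabla u_y=\nabla v=0$ a.e.\ on $\{\Phi>0\}$. So $\Phi$ is constant, a contradiction.

\smallskip\noindent
\textbf{Step 3.} (Jumps) Let $\tau,S,E$ be as in \eqref{before}, and let $|y|<\delta$. The set $E-y$ contains $K\cup\{v<\tau\}$. Hence $\nabla v=0$ a.e.\ on $S\setminus(E-y)$, and
\[
P_s((E-y)\cup S)\le P_s(E-y).
\]
By Step~1, $|S\setminus(E-y)|=0$. Since $S$ equals its support and $E$ is closed, $S+y\subset E$. This proves \eqref{after}.
\end{proof}

\begin{remark}[Classical solutions]\label{rem:class}
Let $u\in\CC$ vanish exactly on a smooth compact domain $K$. Suppose that $u$ is smooth with $\nabla u\ne0$ on $\overline{\R^N\setminus K}$, and solves \eqref{law} there. Apply \eqref{calib} with $w=u$ and $k(z)=c_s|z|^{-N-s}\chi_{\{|z|>\varepsilon\}}$ to a set $A\supset K$, and subtract the equality for $\{u\le t\}$. Outside $K$ the inner integrals converge to $F(\nabla u)$ as $\varepsilon\to0$, uniformly on bounded sets. Hence $u$ is a variational solution, and so $u=u_K$.
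\end{remark}

\subsection{Long-time behaviour and the local limit}
Let now $F(p)=|p|$, and recall the constant $h_s$ from \eqref{hs}.

\begin{theorem}\label{thm:round}
The law \eqref{IFMCF} has a unique weak flow $u_K$ from every nonempty compact set $K$. If $K\subset\overline{B_\rho}$, then
\[
\Big|u_K(x)-\frac{h_s}{1-s}|x|^{1-s}\Big|\le\frac{h_s}{1-s}\,\rho^{1-s}\qquad\text{for all }x\in\R^N .
\]
In particular, as $t\to\infty$ the sets $\big((1-s)t/h_s\big)^{-1/(1-s)}\{u_K\le t\}$ converge to $\overline{B_1}$, and their boundaries to $\partial B_1$, in the Hausdorff distance.
\end{theorem}

\begin{proof}
By \eqref{hs} and Remark~\ref{rem:class}, the weak flow from $\overline{B_r}$ is $\frac{h_s}{1-s}(|x|^{1-s}-r^{1-s})^+$. Letting $r\to0$ and using \eqref{holder}, we find $U(x)=\frac{h_s}{1-s}|x|^{1-s}$. Now apply Theorem~\ref{thm:hom}.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $K$ be the closure of a bounded open set of class $C^2$, and let $u_s$ be the weak flow of \eqref{IFMCF} from $K$. As $s\to1$, $u_s$ converges locally uniformly to the proper weak solution of the inverse mean curvature flow from $K$ in the sense of \cite{HI}, extended by zero on $K$.
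\end{theorem}

\begin{proof}
We have $P_s\to\Per$ in the sense of Section~\ref{sec:prel}. The pointwise convergence on sets of finite perimeter follows from \cite{Dav}, and the lower bound is proved in \cite{ADM}.

The set $K$ is a union of closed balls of a fixed radius $r$. So it is regular for $\Per$ and for $P_s$, and the constants $P_s(B_r)/|B_r|$ stay bounded as $s\to1$. By \eqref{hs} we have $h_s\to N-1$. Thus, for $s$ near $1$, condition (H) holds with $\sigma=1$ and constants independent of $s$. It follows that $L$ and the barriers \eqref{wpm} can be chosen independently of $s$.

Every sequence $s\to1$ therefore has a subsequence along which $u_s$ converges locally uniformly to a Lipschitz function $u\in\CC$. By Lemma~\ref{lem:stab} and Proposition~\ref{prop:var}, the sets $\{u\le t\}$ minimise \eqref{HI} among the bounded sets containing $K$. By lower semicontinuity, so do the sets $\{u<t\}$ for $t>0$. This is the weak formulation of \cite[Section~1]{HI}. By \cite[Theorem~2.2]{HI} it has only one solution with bounded sublevel sets, and so the whole family converges.
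\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011).

\bibitem{ACM} G. Anastasi, F. Cagnetti, M. Morini, \emph{Anisotropic Minkowski flows: well-posedness and asymptotic behaviour}, arXiv:2611.05245.

\bibitem{BO} M. Bardi, S. Osher, \emph{The nonconvex multi-dimensional Riemann problem for Hamilton--Jacobi equations}, SIAM J. Math. Anal. 22 (1991).

\bibitem{BB} G. Barles, J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001).

\bibitem{BS} G. Barles, P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).

\bibitem{CMS} E. Cabezas-Rivas, S. Moll, M. Solera, \emph{Weak solutions of anisotropic (and crystalline) inverse mean curvature flow as limits of $p$-capacitary potentials}, J. Funct. Anal. 287 (2024).

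\bibitem{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, arXiv:1905.10790.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CMR} F. Cagnetti, M. Morini, D. Reggiani, \emph{A distributional approach to nonlocal curvature flows}, arXiv preprint (2025).

\bibitem{CG} M. C. Caputo, N. Guillen, \emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.

\bibitem{CDNV} A. Cesaroni, S. Dipierro, M. Novaga, E. Valdinoci, \emph{Minimizers for nonlocal perimeters of Minkowski type}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{CN} A. Cesaroni, M. Novaga, \emph{$K$ mean-convex and $K$-outward minimizing sets}, arXiv:2011.12614.

\bibitem{CMP15} A. Chambolle, M. Morini, M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015).

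\bibitem{CMP17} A. Chambolle, M. Morini, M. Ponsiglione, \emph{Existence and uniqueness for a crystalline mean curvature flow}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002).

\bibitem{DG} D. De Gennaro, \emph{Variational nonlinear and nonlocal curvature flows}, arXiv:2506.05951.

\bibitem{DGX} F. Della Pietra, N. Gavitone, C. Xia, \emph{Motion of level sets by inverse anisotropic mean curvature}, arXiv:1804.06639.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).

\bibitem{FGP} M. Fogagnolo, G. Gatti, A. Pluda, \emph{Scalar curvature, inverse mean curvature flow for continuous metrics and applications}, arXiv:2612.04138.

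\bibitem{GWZ} C. Gao, Y. Wei, R. Zhou, \emph{Asymptotic behaviour of the weak inverse anisotropic mean curvature flow}, arXiv:2510.08168.

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990).

\bibitem{HI} G. Huisken, T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001).

\bibitem{Imb} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. 11 (2009).

\bibitem{Jen} R. Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Ration. Mech. Anal. 101 (1988).

\bibitem{Mos} R. Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur. Math. Soc. 9 (2007).

\bibitem{Pag} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, arXiv:1905.00623.

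\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990).

\end{thebibliography}

\end{document}
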